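\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\C{{\mathbf C}}
\def\O{{\mathcal O}}
\def\W{{\mathcal W}}
\def\p{{\mathfrak p}}
\def\vv{{\mathfrak v}}
\def\ee{{\mathbf e}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\Tr{\mathrm{Tr}}
\def\inv{\mathrm{inv}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Inertia groups and principal polarizations]
{Inertia groups arising from principally polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite inertia group of an abelian variety at a place of residue characteristic $p$ has a natural symplectic representation over $\Q_\ell$. We determine, for every prime $\ell\ne p$, exactly when this representation is symplectic over $\Z_\ell$. We then classify the groups and representations that come from principally polarized abelian varieties. Besides the conditions at the primes $\ell$, the answer involves a global condition, given by Jacobi symbols.
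\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety over a field $F$, and let $v$ be a discrete valuation on $F$ with residue characteristic $p>0$. The failure of $X$ to be semistable at $v$ is measured by a finite quotient $G_{v,X}$ of the inertia group. Write $t_v$, $a_v$ for the toric and abelian ranks of $X$ at $v$, and $t$, $a$ for those of its semistable reduction. For each prime $\ell\ne p$, Silverberg and Zarhin (Theorem 5.2 of \cite{SZ1}) constructed an injection
\begin{equation}\label{inj}
G_{v,X}\hookrightarrow \GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Q_\ell).
\end{equation}
They showed that $\Q_\ell$ can be replaced by $\Z_\ell$, with the same characteristic polynomials, if $\ell\nmid\#G_{v,X}$.

In \S\ref{main} we give a necessary and sufficient condition $(L_\ell)$ for this replacement to be possible (Theorem \ref{integral}). It is a parity condition on multiplicities of characters. It holds if $X$ has a polarization of degree prime to $\ell$, and also if $2(a-a_v)<\varphi(2p\ell)$. We then prove a converse (Theorem \ref{converse}): a group with a pair of representations as in \eqref{inj} comes from a principally polarized abelian variety if and only if it satisfies $(L_\ell)$ for all $\ell\ne p$ and an explicit reciprocity condition $(R)$. The abelian variety can then be chosen over a number field, although we do not prescribe the field. There is no restriction on $p$, the dimension, or the reduction type.

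In \S\ref{applic} we show that the bound $\varphi(2p\ell)$ is sharp for every pair $(p,\ell)$, and that $(R)$ can be omitted exactly when $p$ is $2$ or a Fermat prime.

Silverberg and Zarhin proved in \cite{SZ2} that the replacement is possible if $\ell>a-a_v+1$, and gave counterexamples for every odd $\ell$. In \cite{SZ3} they obtained embeddings over $\Z_\ell$ that need not preserve characteristic polynomials, and in \cite{SZ4} they found the groups $G_{v,X}$ for abelian surfaces. Philip characterized these groups in every dimension and realized them over number fields (see \cite{Ph1}, \cite{Ph2}, and the survey \cite{Ph3}). That characterization places no condition on the degree of a polarization. Principal polarizations in isogeny classes over finite fields were studied by Howe \cite{Howe}.

The proofs occupy \S\S\ref{varieties}--\ref{lifting}. As in \cite{Ph1}, we work first in characteristic $p$ and then deform. Our use of equivariant Witt groups follows Bayer-Fluckiger and Taelman \cite{BT}, and the graph in condition $(R)$ is modeled on the obstruction groups of Bayer-Fluckiger \cite{Bayer} and Takada \cite{Takada} for isometries of unimodular lattices. The sign studied in \S\ref{polar} is a variant of the invariant of Kottwitz \cite{Kottwitz}.

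\section{Notation and preliminaries}\label{prelim}

Throughout, $k=\overline{\F}_p$, $W$ is its ring of Witt vectors, and $\ell$ denotes a prime different from $p$. We fix identifications $\Z_\ell(1)\cong\Z_\ell$ over $k$. If $K$ is a CM or totally real field, $K^+$ is its maximal totally real subfield. We write $\varphi$ for Euler's function.

\begin{defn}
An {\it inertia datum} is a triple $(G,\tau,\chi)$ such that $G=P\rtimes C$, with $P$ a finite $p$-group and $C$ cyclic of order prime to $p$; $\tau$ is the character of a $\Q[G]$-module; $\chi$ is the character of a complex symplectic representation, and has rational values; and $\tau+\chi$ is faithful.
\end{defn}

Let ${\mathbf T}_w$ and ${\mathbf B}_w$ be the toric and abelian parts of the semistable reduction of $X$. By \S5 of \cite{SZ1}, the group $G_{v,X}$ and its characters on $V_\ell({\mathbf T}_w)$ and $V_\ell({\mathbf B}_w)$ form an inertia datum, independent of $\ell$. We call it the {\it datum of} $(X,v)$. The second factor of \eqref{inj} is the action on the complement $W_\ell$ of the fixed part of $V_\ell({\mathbf B}_w)$.

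Fix an inertia datum. We let $\theta$ run through representatives for the irreducible characters of $P$, modulo conjugation by $C$ and Galois conjugation. Let $C_\theta\subseteq C$ be the stabilizer of $\theta$, let $c$ be its order, and let $N=\theta(1)[C:C_\theta]$. Let $E$ be the field of values of the sum of the $C$-conjugates of $\theta$. It lies in a $p$-power cyclotomic field, so it is totally ramified at $p$ and unramified at $\ell$. There is a unique extension $\tilde\theta$ of $\theta$ to $PC_\theta$ whose determinant is trivial on $C_\theta$ (Corollary 6.28 of \cite{Isaacs}).

For $n\mid c$, let $\xi_n=\Ind_{PC_\theta}^G(\tilde\theta\psi)$, where $\psi$ is a character of $C_\theta$ of order $n$. By Clifford theory, the $\xi_n$, for all $\theta$ and $n$, represent the Galois orbits of irreducible characters of $G$. The field of values of $\xi_n$ is $K_n=E(\zeta_n)$. Let $A_n$ be the corresponding factor of $\Q[G]$, a central simple $K_n$-algebra of degree $N$. Let
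$$m_\theta(n)=\langle\chi,\xi_n\rangle,$$
and let $m_\theta(n)=0$ if $n\nmid c$. The next lemma is an integral form of a theorem of Serre \cite{Serre60}.

\begin{lem}\label{ring}
The ring $\Z_\ell[G]$ is the product over $\theta$ of the matrix rings
$${\mathrm M}_N\big((\O_E\otimes\Z_\ell)[z]/(z^c-1)\big).$$
Here $z$ acts in $\Ind(\tilde\theta\psi)$ as the value of $\psi$ on a fixed generator of $C_\theta$.
\end{lem}

\begin{proof}
Let $R$ be obtained from $\Z_\ell$ by adjoining the $\#P$-th roots of unity, and let $M$ be an $R[P]$-lattice affording $\theta$. The $\theta$-factor of $R[P]$ is $\End(M)$. The $P$-stable lattices in $M\otimes\Q$ are homothetic, so $M$ also affords $\tilde\theta$. The map $g\mapsto\tilde\theta(g)\otimes gP$ identifies the $\theta$-factor of $R[PC_\theta]$ with $\End(M)\otimes R[C_\theta]$. Inducing, we see that the factor of $\Z_\ell[G]$ belonging to $\theta$ becomes ${\mathrm M}_N(R[C_\theta])^{[E:\Q]}$ over $R$. It is therefore an Azumaya algebra with the stated center. That center is a product of complete local rings with finite residue fields, so the algebra is a matrix ring.
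\end{proof}

In particular, $A_n$ splits at all finite places not above $p$. Suppose $\xi_n$ is real. Since $E$ has only one prime above $p$, the algebra $A_n$ is split if $\xi_n$ is orthogonal, and is Brauer equivalent to $D_p\otimes E$ if $\xi_n$ is symplectic. Here $D_p$ is the rational quaternion algebra ramified at $p$ and $\infty$.

\begin{defn}\label{Ldef}
If $p$ is odd, put $n_0=2$, and call $\theta$ {\it quaternionic} if $\theta\ne1$ and $E$ is real. If $p=2$, put $n_0=1$, and call $\theta$ {\it quaternionic} if $\theta$ is symplectic. For quaternionic $\theta$, let
$$s_\theta(\ell)=\sum_{i\ge1}m_\theta(n_0\ell^i),$$
and let $d_\theta$ be the product of the primes $\ell$ for which $s_\theta(\ell)$ is odd. The local condition is:
\begin{enumerate}
\item[$(L_\ell)$] $s_\theta(\ell)$ is even for every quaternionic $\theta$ with $m_\theta(n_0)=0$.
\end{enumerate}
\end{defn}

\begin{defn}\label{Rdef}
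Suppose $p$ is odd, $\theta\ne1$, and $E=\Q$. Let $\Gamma_\theta$ be the graph whose vertices are the integers $n\ge3$ with $m_\theta(n)>0$. Two vertices are joined if they have the form $n'\ell^i$ and $n'\ell^j$, where $i,j\ge0$, $\ell\nmid n'$, and $-1$ is congruent to a power of $\ell$ modulo $n'$. A vertex $n$ is {\it rigid} if $n\mid p-1$ and $m_\theta(n)=1$.

For a connected component $S$ of $\Gamma_\theta$, let $\Pi_S$ be the set of odd primes $\ell$ such that $2\ell^i\in S$ for some $i$. Let $d_S$ be the product of the primes in $\Pi_S$ that divide $d_\theta$, and let $\delta_S=\sum_{n\in S}\varphi(n)$. We call $S$ {\it closed} if its vertices are all rigid and none is a prime power. We call $S$ {\it constrained} if it is closed and, for every $\ell\in\Pi_S$, either $m_\theta(2)\le1$, or else $m_\theta(2)=2$ and $-d_\theta$ is a square in $\Q_\ell$. The global condition is:
\begin{enumerate}
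\item[$(R)$] for every constrained component $S$ of every graph $\Gamma_\theta$,
$$\left(\frac{d_\theta/d_S}{d_S}\right)=(-1)^{\lceil\delta_S/4\rceil}.$$
\end{enumerate}
The left side is a Jacobi symbol, equal to $1$ if $d_S=1$.
\end{defn}

\section{Abelian varieties with a group action}\label{varieties}

For a semisimple $\Q$-algebra $A$, an {\it $A$-variety} is an abelian variety $B$ over $k$, taken up to isogeny, with a homomorphism $A\to\End^0(B)$. If $A$ is central simple of degree $N$ over $K$, the {\it multiplicity} of $B$ is $2\dim(B)/(N[K:\Q])$. A {\it $G$-variety} is a $\Q[G]$-variety. A polarization of a $G$-variety will mean a positive rational multiple of a $G$-invariant polarization. Such exist, by averaging. A polarized $G$-variety is the orthogonal product of its $A_n$-parts.

An $A$-variety is {\it central} if the Frobenius of some model over a finite field is given by an element of $K$. In that case $B[\p^\infty]$ has a single slope $s_\p$, for each prime $\p$ of $K$ above $p$. The following is a form of Honda--Tate theory (\cite{TateH}; compare \S10 of \cite{Kottwitz}).

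\begin{lem}\label{HT}
Suppose $K$ is a CM field, and $A$ is a central simple $K$-algebra of degree $N$, split away from $p$. Write $h_\p=[K_\p:\Q_p]$.
\begin{enumerate}
\item[(i)] Central $A$-varieties $B$ of multiplicity $m$ are classified by their slopes. The slopes that occur are the rational numbers $s_\p\in[0,1]$ such that
$$s_\p+s_{\bar\p}=1,\qquad m(h_\p s_\p-\inv_\p A)\equiv0\pmod\Z.$$
We have $\dim B[\p^\infty]=mNh_\p s_\p$, and $\End^0_A(B)$ is central simple of degree $m$ over $K$.
\item[(ii)] Every $A$-variety of multiplicity one is central.
\end{enumerate}
\end{lem}

\begin{proof}
Given slopes with $s_\p+s_{\bar\p}=1$, choose $r>0$ and $\alpha\in K$, a unit away from $p$, with $\mathrm{ord}_\p(\alpha)=rs_\p\mathrm{ord}_\p(p)$. Then $\pi=p^r\alpha/\bar\alpha$ is a Weil number with these slopes. Any two such have a common power. Let $B_\pi$ be the corresponding simple abelian variety over $k$, and let $D=\End^0(B_\pi)$. After replacing $\pi$ by a power, $D$ has center $\Q(\pi)$. The algebra $D\otimes_{\Q(\pi)}K$ has invariant $h_\p s_\p$ at $\p$ and is split elsewhere. The $A$-varieties of multiplicity $m$ with Frobenius $\pi$ correspond to the modules over $A\otimes_{\Q(\pi)}D^{\mathrm{op}}$ whose $K$-dimension is $m$ times the degree of this algebra. Such a module exists exactly when $m$ kills the Brauer class, and it is unique. This gives (i). In (ii), the action on $V_\ell(B)$ shows that $\End_A^0(B)=K$.
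\end{proof}

\begin{cor}\label{exist}
There is an $A_n$-variety of multiplicity two if $\xi_n$ is orthogonal, and of multiplicity one otherwise. Hence $\chi$ is the character of a $G$-variety.
\end{cor}

\begin{proof}
If $\xi_n$ is real, the Brauer class of $A_n$ found in \S\ref{prelim} shows that a power of a supersingular elliptic curve will do. Otherwise $A_n$ has an involution of the second kind. Thus $\inv_\p A_n+\inv_{\bar\p}A_n=0$, and $\inv_\p A_n=0$ if $\p=\bar\p$, in which case $h_\p$ is even. Now apply Lemma \ref{HT}. Finally, orthogonal characters have even multiplicity in $\chi$.
\end{proof}

From now on, lattices in $\Q_\ell[G]$-modules are assumed to be $G$-stable. We call a polarized $G$-variety $B$ {\it unimodular} if $V_\ell(B)$ contains a self-dual lattice for every $\ell\ne p$. The prime $p$ imposes no condition:

\begin{lem}\label{atp}
Every polarized $G$-variety $B$ is represented by a polarized abelian variety on which $G$ acts by automorphisms, such that the degree of the polarization is prime to $p$ and to every $\ell$ for which $V_\ell(B)$ contains a self-dual lattice.
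\end{lem}

\begin{proof}
Representatives correspond to choices of lattices in the $V_\ell(B)$, almost all equal to those of a fixed representative, and of a $G$-stable Dieudonn\'e lattice $M$. So it suffices to find a self-dual $M$. Take $M$ maximal subject to $M\subseteq M^\vee$, and suppose $I$ is a minimal non-zero $G$-stable Dieudonn\'e submodule of $M^\vee/M$. Then $p$ kills $I$, and each of the operators $\mathsf F$, $\mathsf V$ is zero or bijective on $I$. If one is bijective, the other is zero, and the identity $\langle \mathsf Fx,y\rangle=\langle x,\mathsf Vy\rangle^\sigma$ shows that $I$ is isotropic. If both are zero, $I$ is a simple $k[G]$-module. Then $P$ acts trivially and $I$ is a line, so again $I$ is isotropic. In either case $M$ is not maximal, a contradiction.
\end{proof}

\begin{prop}\label{jac}
Suppose $p$ is odd and $\theta\ne1$. Then $\xi_1$ is realizable over $E$. For each $b\mid c$ there is a polarized $G$-variety $J^{(b)}$, the product of one $A_n$-variety of multiplicity one for each divisor $n>1$ of $b$, such that:
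\begin{enumerate}
\item[(i)] each $V_\ell(J^{(b)})$ contains a self-dual lattice that is free over the ring $\Z_\ell[z]/(1+z+\cdots+z^{b-1})$;
\item[(ii)] if $b$ is even, the $A_2$-part of $J^{(b)}$ is $J^{(2)}$, with its polarization multiplied by $b/2$;
\item[(iii)] all slopes of $J^{(b)}$ lie strictly between $0$ and $1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Roquette}, $\theta$ is afforded by a vector space $U$ over $Q=\Q(\theta)$, which is a $p$-power cyclotomic field containing $\zeta_p$. The dimension $r=\theta(1)$ is a power of $p$. Let $C'\subseteq C$ be the stabilizer of the Galois orbit of $\theta$. It acts on the factor $\End_Q(U)$ of $\Q[P]$, and hence on $Q$, with kernel $C_\theta$ and fixed field $E$. By the Skolem--Noether theorem, each element of $C'$ acts through a semilinear automorphism of $U$. The resulting class in $H^2(C',Q^\times)$ is killed by $\#C'$, and also by $r$, as one sees on $\det U$. So $U$ can be made a semilinear representation of $PC'$.

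Choose a stable $\O_Q[1/p]$-lattice $\Lambda_0\subset U$ and an equivariant totally positive hermitian form. Since $\O_Q[1/p][P]$ maps onto $\End(\Lambda_0)$, we have $\Lambda_0^\vee={\mathfrak a}\Lambda_0$ for a fractional ideal ${\mathfrak a}$, stable under $C'$ and complex conjugation. Put
$$\Lambda={\mathfrak a}^{(1-r)/2}\Lambda_0\otimes(\det\Lambda_0)^{-1},$$
where $C'$ acts naturally, and $P$ trivially, on the last factor. Then $\Lambda$ is self-dual for the induced positive hermitian form. Since $r$ is odd and $C_\theta$ acts on $\det U$ by signs, $C_\theta$ acts trivially on $\det\Lambda$. Thus $\Lambda$ affords $\tilde\theta$. Inducing the $E[PC']$-module $\Lambda\otimes\Q$ to $G$ realizes $\xi_1$ over $E$.

The action of $C'$ on $\zeta_p$ is given by a character $C'\to\F_p^\times$ of order $\#C'/c$. Write this character as $\omega^c$, with $\omega:C'\to k^\times$ faithful. Let $J$ be the Jacobian of the curve
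$$y^b=x^p-x.$$
Let $\zeta_p$ act on $J$ through $x\mapsto x+1$, and let $g\in C'$ act through $(x,y)\mapsto(\omega(g)^cx,\omega(g)^{c/b}y)$. Then $J$ is a $\Z[\zeta_p]$-module with a semilinear action of $C'$. Define
$$J^{(b)}=\Ind_{PC'}^G\big((\Lambda\otimes\Q)\otimes_{\Q(\zeta_p)}J\big).$$
The principal polarization of $J$ and the trace to $\Q(\zeta_p)$ of the form on $\Lambda$ define a polarization of $J^{(b)}$. The lattice induced from $\Lambda\otimes T_\ell(J)$ is self-dual for it.

The curve lifts to characteristic zero with its $\mu_b$-action. Over $\C$, after removing the single point at infinity, it retracts equivariantly onto the complete bipartite graph on $\mu_b$ and the $p$ roots of $x^p-x$. Hence $T_\ell(J)$ is free of rank $p-1$ over $\Z_\ell[z]/(1+\cdots+z^{b-1})$. Since the character of $\mu_p\times\mu_b$ on $V_\ell(J)$ is rational, each product of a non-trivial character of $\mu_p$ and a non-trivial character of $\mu_b$ occurs once. This gives the character of $J^{(b)}$, and (i). The natural map of degree $b/2$ to the curve $y^2=x^p-x$ gives (ii). The Deuring--Shafarevich formula shows that $J$ has $p$-rank zero, which gives (iii).
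\end{proof}

\begin{cor}\label{sympl}
The character $\xi_n$ is symplectic if and only if $\theta$ is quaternionic and $n=n_0$. In that case there is a unimodular polarized $A_{n_0}$-variety $J_\theta$ of multiplicity one.
\end{cor}

\begin{proof}
The character $\xi_n$ is real exactly when $E$ is real and $n\le2$. If $\theta=1$ it is linear, so not symplectic. If $p$ is odd and $\theta$ is quaternionic, then $\xi_1$ is realizable over $E$, while $\xi_2$ has multiplicity one in the symplectic module $V_\ell(J^{(2)})$. We take $J_\theta=J^{(2)}$.

Suppose $p=2$. As $\#C$ is odd, $E=\Q(\theta)$. If $\theta$ is real, so is $\tilde\theta$, and $\theta$, $\tilde\theta$, $\xi_1$ have the same type. Suppose they are symplectic. Take a polarized abelian variety of multiplicity one on which $G$ acts (Corollary \ref{exist}). By Lemma \ref{ring}, there is a fractional ideal ${\mathfrak a}$ of $E$ such that $T_\ell^\vee={\mathfrak a}T_\ell$ for all $\ell$. By Weber's theorem the narrow class number of $E$ is odd, so ${\mathfrak a}=\alpha{\mathfrak b}^2$ with $\alpha$ totally positive. After multiplying the polarization by $\alpha$, the lattices ${\mathfrak b}T_\ell$ are self-dual.
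\end{proof}

\section{Linear algebra}\label{local}

In this section $\ell$ is fixed, $V$ is the $\Q_\ell[G]$-module with character $\chi$, and a {\it form} on a $G$-module is a non-degenerate invariant alternating form.

We recall the standard formalism of residues (see Chapters 5 and 7 of \cite{Scharlau}, and \cite{BT}). Let $\W$ be the Witt group of finite $\Z_\ell[G]$-modules with a $\Q_\ell/\Z_\ell$-valued form. Each class has a unique representative with no non-zero isotropic submodule, and this representative is an orthogonal sum of simple modules. Thus $\W=\bigoplus\W_\Sigma$, summed over the simple modules $\Sigma$ that carry a form. Suppose $\ell$ is odd and the adjoint involution is trivial on the finite field $\End_G(\Sigma)$. Then $\W_\Sigma$ is the Witt group of that field. It has order $4$, and we write $\eta$ for its non-zero class of even length. In all other cases $\W_\Sigma$ has order $2$, and is detected by the parity of the length.

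Given a form on $V$ and a lattice $M\subseteq M^\vee$, the class $\partial V$ of $M^\vee/M$ is independent of $M$, and is additive in orthogonal sums. Taking $M$ maximal shows that
$$V\text{ contains a self-dual lattice}\iff\partial V=0.$$
In particular $\partial V=0$ if $V$ is the sum of two isotropic submodules.

Fix $\theta$, a divisor $n'$ of $c$ prime to $\ell$, and a place $\vv\mid\ell$ of $K_{n'}^+$. For $n=n'\ell^i$, the place $\vv$ extends uniquely to $K_n^+$ and cuts out a summand $V_{n,\vv}$ of the $A_n$-part of $V$. These summands are orthogonal for every form. We call $\bigoplus_iV_{n'\ell^i,\vv}$ a {\it block}. By Lemma \ref{ring}, distinct blocks have no common composition factor modulo $\ell$. So $\partial V=0$ if and only if $\partial$ vanishes on each block.

A block is {\it real} if $K_{n'}$ is real. Otherwise it is {\it split} or {\it inert}, according to the behavior of $\vv$ in $K_{n'}$. In a split block, each $V_{n,\vv}$ has only one form up to isomorphism, and $\partial V_{n,\vv}=0$. In the other blocks $V_{n,\vv}=U_n^{m_\theta(n)}$ with $U_n$ simple. The lattices in $U_n$ are the $\pi^jM$, where $M$ is one of them and $\pi$ is a uniformizer of $K_{n,\vv}$. The module $\Sigma=M/\pi M$ is simple and depends only on the block.

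Suppose the block is not split, $\xi_n$ is not real, and $m_\theta(n)>0$. The forms on $V_{n,\vv}$ correspond to hermitian forms of rank $m_\theta(n)$ for $K_{n,\vv}/K^+_{n,\vv}$. So there are two isomorphism classes, and each is an orthogonal sum of forms on $U_n$. One passes from one class to the other by multiplying one summand by a non-norm. We call this {\it switching} at $(n,\vv)$.

\begin{lem}\label{switch}
In this situation the following hold.
\begin{enumerate}
\item[(i)] If the block is inert, $\W_\Sigma$ has order $2$ and switching changes $\partial V_{n,\vv}$.
\item[(ii)] If the block is real, $\theta$ is quaternionic, and $n=n_0\ell^i$ for some $i$, then $\partial V_{n,\vv}$ has length congruent to $m_\theta(n)$ modulo $2$. Switching adds $\eta$ if $\ell$ is odd, and does not change $\partial V_{n,\vv}$ if $\ell=2$.
\item[(iii)] In the remaining cases with a real block, $\partial V_{n,\vv}=0$.
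\end{enumerate}
\end{lem}

\begin{proof}
For a form on $U_n$, write $M^\vee=\pi^{-j}M$. Then $\partial U_n$ is zero if $j$ is even, and has length one if $j$ is odd. In an inert block a uniformizer of $K^+_{n,\vv}$ is a non-norm, and conjugation acts non-trivially on the residue field. This gives (i).

In a real block, $K_{n,\vv}/K_{n,\vv}^+$ is ramified, so the parity of $j$ does not depend on the form. Suppose $\ell$ is odd, and take $\bar\pi=-\pi$. The form is the trace of an invariant skew-hermitian form $h$. If $h(M,M)=(\pi^r)$, then $j\equiv r+1\pmod2$, since the different of $\Q_\ell(\zeta_{\ell^i})$ has odd valuation for $i\ge1$. The reduction of $\pi^{-r}h$ to $\Sigma$ is alternating for even $r$ and symmetric for odd $r$. But $\Sigma$ is also the reduction of the real character $\xi_{n'}$, and has the same type. So $j$ is odd exactly when $\xi_{n'}$ is symplectic, and Corollary \ref{sympl} applies. A unit with non-square residue is a non-norm, so in this case switching adds $\eta$.

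Suppose $\ell=2$. Then $p$ is odd, and $n=2^i$ with $i\ge2$. If $\theta=1$, then $\Sigma=\F_2$ carries no form, so $j$ is even. Otherwise $\theta$ is quaternionic. By Proposition \ref{jac}, the $\vv$-block of $V_2(J^{(2^i)})$ has $\partial=0$, while its $A_2$-part contributes length $i-1$ modulo $2$. Hence the lengths of $\partial U_4,\ldots,\partial U_{2^i}$ add up to $i-1$ modulo $2$. By induction on $i$, each is odd.
\end{proof}

If $\xi_n$ is orthogonal, a form on $V_{n,\vv}$ is given by an alternating form on the multiplicity space, so $\partial V_{n,\vv}=0$. If $\theta$ is quaternionic, a form on the $A_{n_0}$-part of $V$ is the tensor product of the Weil form of $J_\theta$ with a non-degenerate symmetric bilinear form $u_\theta$ of rank $m_\theta(n_0)$ over $E\otimes\Q_\ell$. Diagonalizing $u_\theta$, we see that $\partial V_{n_0,\vv}$ has length congruent to $\mathrm{ord}_\vv(\det u_\theta)$ modulo $2$. We put $\det u_\theta=1$ if the rank is zero.

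\begin{prop}\label{extend}
Suppose a form $u_\theta$ as above is given for each quaternionic $\theta$.
\begin{enumerate}
\item[(i)] If the $u_\theta$ come from a form on $V$ with $\partial V=0$, then $\mathrm{ord}_\vv(\det u_\theta)\equiv s_\theta(\ell)\pmod2$ for all quaternionic $\theta$ and all $\vv\mid\ell$.
\item[(ii)] The converse holds, provided $u_\theta$ has a diagonalization with unit entries whenever $s_\theta(\ell)=0$.
\item[(iii)] There is a form on $V$ with a self-dual lattice if and only if $(L_\ell)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{switch}, the residue of the block containing the $V_{n_0\ell^i,\vv}$ has length congruent to $\mathrm{ord}_\vv(\det u_\theta)+s_\theta(\ell)$. This gives (i). For (ii), extend the given forms to $V$ arbitrarily. The residue of the block just considered is zero if $s_\theta(\ell)=0$ or $\ell=2$. Otherwise it is $0$ or $\eta$, and we can make it zero by switching. Inert blocks are also corrected by switching, and all other blocks have residue zero. For (iii), use (i), and use (ii) with $u_\theta=\langle1,\ldots,1,d_\theta\rangle$ whenever $m_\theta(n_0)>0$.
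\end{proof}

\section{Polarizations with given local forms}\label{polar}

In this section $\xi_n$ is not real and $m=m_\theta(n)>0$. Write $A=A_n$ and $K=K_n$, and fix a polarized $A$-variety $B_0$ of multiplicity one. A {\it family} is a collection $e=(e_\ell)_{\ell\ne p}$ of forms on the $V_\ell(B_0^m)$, obtained from the Weil forms by switching at finitely many places of $K^+$. We put $\epsilon(e)=1$ or $-1$ according as the number of these places is even or odd. For $\ell\nmid\#G$, Lemma \ref{switch}i shows that there is only one class of forms with $\partial=0$. So every collection with $\partial=0$ for almost all $\ell$ is a family. In particular, each polarized $A$-variety of multiplicity $m$ gives a family. We call such families {\it realizable}.

\begin{prop}\label{realize}
If $n$ is a rigid vertex of a graph $\Gamma_\theta$, then a family $e$ is realizable if and only if $\epsilon(e)=1$. In all other cases every family is realizable.
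\end{prop}

\begin{proof}
Let $\Omega$ be a finite set of finite places of $K^+$ that do not split in $K$. By class field theory, there is a totally positive element of $K^+$ that fails to be a local norm from $K$ exactly at $\Omega$ if and only if $\#\Omega$ is even. Multiplying the polarization on one factor of $B=B_0^m$ by such elements, we realize all families with $\epsilon=1$. If the places above $p$ do not split in $K$, we can put one of them in $\Omega$, and we realize all families. So suppose they split. Let $\Phi$ consist of one prime of $K$ from each conjugate pair above $p$.

Suppose $n$ is a rigid vertex. Then $m=h_\p=1$. By Lemma \ref{HT} and Proposition \ref{jac}iii, the invariants $\inv_\p A$ are non-zero, so they determine the slopes. Hence $B_0$ is the only $A$-variety of multiplicity one. Its polarizations differ by totally positive elements of $K^+$, so they all have $\epsilon=1$.

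Now suppose $n$ is not a rigid vertex. Then either $mh_\p\ge2$, or $\theta=1$; in the latter case $A=K$. In either case we can change one of the numbers $mh_\p s_\p$ ($\p\in\Phi$) attached to $B$ by $\pm1$, while staying in $[0,mh_\p]$. By Lemma \ref{HT}, there is a central $A$-variety $B'$ of multiplicity $m$ such that $\dim B'[\p^\infty]-\dim B[\p^\infty]$ is $\pm N$ for one $\p\in\Phi$, and zero for the others. Polarize $B'$. We claim that its family has $\epsilon=-1$.

To see this, we lift $Y=B^N$ and $Y'=B^{N-1}\times B'$ to characteristic zero. Let $Z$ be either of them, and let $\p\in\Phi$. The isocrystal of $Z[\p^\infty]$ is free of rank $m$ over $A_\p\otimes_{\Q_p}W[1/p]$. It therefore defines a $\sigma$-conjugacy class in an inner form of $\mathrm{Res}_{K_\p/\Q_p}\GL_{mN}$. At each embedding of $K_\p$, the Newton point is the same vector $\nu\in[0,1]^{mN}$, and
$$h_\p\sum_i\nu_i=\frac1N\dim Z[\p^\infty]$$
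is an integer. Write this integer as a sum of integers $r_\iota\in[0,mN]$, indexed by the embeddings $\iota$ of $K_\p$ and differing by at most one. Let $\mu$ be the cocharacter with components $(1^{r_\iota},0^{mN-r_\iota})$. Its Galois average has the shape $(1,\ldots,1,x,0,\ldots,0)$ with $0\le x\le1$, and so dominates $\nu$. By Theorem 9.5.10 of \cite{DOR} (see also Proposition 3.1 of \cite{RV}), this inequality implies that there is a weakly admissible filtration of type $\mu$, stable under $A_\p$, over a finite extension of $W[1/p]$. A weakly admissible filtered isocrystal with jumps in $\{0,1\}$ comes from a $p$-divisible group, functorially up to isogeny (\cite{CF} and Corollary 2.2.6 of \cite{Kisin}). So $Z[\p^\infty]$ lifts up to isogeny, with its $A_\p$-action. Using the polarization, lift $Z[\bar\p^\infty]$ by the dual group. By the Serre--Tate theorem and Grothendieck's existence theorem, $Z$ lifts up to isogeny, with its polarization and its $A$-action.

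Embed a common field of definition of the two lifts in $\C$. Both have rational homology isomorphic to $A^m$. Their Riemann forms differ by a self-adjoint element of $\End_A(A^m)$; let $\beta\in K^+$ be its reduced norm. At a finite place not above $p$, the element $\beta$ is a non-norm exactly when the forms of $B$ and $B'$ differ. At the places above $p$ it is a norm. For an embedding $\iota$ of $K$, let $Nr_\iota$ and $Nr'_\iota$ be the dimensions of the $\iota$-eigenspaces in the Lie algebras of the two lifts. The signatures at $\iota$ are $(r_\iota,mN-r_\iota)$ and $(r'_\iota,mN-r'_\iota)$, so $\iota(\beta)$ has sign $(-1)^{r'_\iota-r_\iota}$. The embeddings that induce a prime of $\Phi$ form a CM type, and the sum of $r'_\iota-r_\iota$ over them is $\pm1$. Thus $\beta$ is negative at an odd number of real places. The claim follows from Hilbert reciprocity.

It remains to switch the family of $B'$ at a given non-empty even set $\Omega$ of non-split places prime to $p$. For $\vv\in\Omega$, Lemma \ref{HT}i shows that the completion of $\End^0_A(B')$ at $\vv$ is all of $\End_G(V_{n,\vv})$. Choose a Rosati-symmetric $x\in\End^0_A(B')$ that is close, at each $\vv\in\Omega$, to a matrix that is diagonal in an orthogonal basis and has distinct entries in $K^+_\vv$. Then $K^+[x]$ is a product of totally real fields, of total degree $m$ over $K^+$, in which $\Omega$ splits completely. In one factor $K'$, choose one place above each $\vv\in\Omega$, and a totally positive $\alpha$ that is a non-norm from $KK'$ exactly at these places. Extend $\alpha$ by $1$ on the other factors. Composing the polarization with $\alpha$ multiplies the local determinants by the norm of $\alpha$ to $K^+$, which is a non-norm exactly at $\Omega$.
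\end{proof}

\section{Principal polarizations in characteristic $p$}\label{principal}

Write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. For a non-degenerate symmetric bilinear form $q$ over $\Q_\ell$, the Weil index is
$$\gamma_\ell(q)=[L^\#:L]^{-1/2}\sum_{x\in L^\#/L}\ee\big(q(x,x)/2\big),$$
where $L$ is any even lattice, $L^\#$ is its dual, and $\Q_\ell/\Z_\ell\subset\Q/\Z$. We use the following facts (\cite{Weil}; Chapter 5 of \cite{Scharlau}). The index is multiplicative, and equals $1$ on hyperbolic forms. Two forms with the same rank and determinant and different Hasse invariants have opposite indices. The index of the trace of a hermitian form of rank one changes sign when that form is multiplied by a non-norm. For a positive definite rational form of rank $\delta$, the product of the indices over all primes is $\ee(\delta/8)$.

\begin{lem}\label{recip}
Suppose that for each $\ell\ne p$ we are given a form with $\partial=0$ on the $\Q_\ell[G]$-module with character $\chi$. Let $S$ be a closed component of $\Gamma_\theta$. Write $u_\ell$ for the form $u_\theta$ at $\ell$, and $\epsilon_n$ for the sign of the family given by the $A_n$-parts. Then
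\begin{equation}\label{rec}
\prod_{n\in S}\epsilon_n=\ee(\delta_S/8)\prod_{\ell\in\Pi_S}\gamma_\ell(2u_\ell).
\end{equation}
If $S$ is constrained, and $\det u_\ell=d_\theta$ modulo squares for all $\ell\in\Pi_S$, then
\begin{equation}\label{rec2}
\prod_{n\in S}\epsilon_n=(-1)^{\lceil\delta_S/4\rceil}\left(\frac{d_\theta/d_S}{d_S}\right).
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{realize}, the sign at a rigid vertex $n$ does not depend on $B_0$. We take $B_0$ to be the $A_n$-part of $J^{(c)}$.

Let $Z_\ell=\Z_\ell[z]/(1+\cdots+z^{c-1})$, and let $T\subset V_\ell(J^{(c)})$ be the lattice of Proposition \ref{jac}i. It is free of rank $N$ over $Z_\ell$, so $\Z_\ell[G]$ maps onto $\End_{Z_\ell}(T)$ by Lemma \ref{ring}. Let $V'$ be a sum of some of the $V_{n,\vv}$ with $n>1$. Then $M\mapsto\Hom_G(T,M)$ is a bijection from the lattices in $V'$ to the $Z_\ell$-lattices in $H=\Hom_G(T,V')$. For $f,g\in H$, let $g^*$ be the adjoint of $g$, so that $g^*f\in Z_\ell\otimes\Q$. Put
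$$q(f,g)=c^{-1}\Tr_{Z_\ell\otimes\Q/\Q_\ell}(g^*f).$$
This is a $z$-invariant symmetric form. Since $T$ is self-dual, $f(T)\subseteq M^\vee$ if and only if $g^*f\in Z_\ell$ for all $g\in\Hom_G(T,M)$. The dual of $Z_\ell$ under the trace is $c^{-1}(z-1)Z_\ell$. Hence, if $M$ is self-dual, $L=\Hom_G(T,M)$ satisfies $L^\#=(z-1)L$. On a block with $n'>1$, the operator $1-z$ is invertible on $L$. Then $L$ is unimodular, and it is even because $q(x,x)=2q(x,(1-z)^{-1}x)$. So $\gamma_\ell(q)=1$ on each such block.

The $A_n$-part of $J^{(c)}$ gives the positive definite rational form $c^{-1}\Tr(x\bar y)$ on $\Q(\zeta_n)$. For $n=2$, together with Proposition \ref{jac}ii, this shows that the $A_2$-part of the given form yields $q\cong2u_\ell$. For $n\in S$, the form $c^{-1}\Tr(x\bar y)$ is hyperbolic at $p$, since $p$ splits completely in $\Q(\zeta_n)$. Let $q_{S,\ell}$ be the form $q$ on the sum of the $A_n$-parts with $n\in S$. Each switch changes the sign of one Weil index, so
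$$\prod_{\ell\ne p}\gamma_\ell(q_{S,\ell})=\ee(\delta_S/8)\prod_{n\in S}\epsilon_n.$$

We now evaluate $\gamma_\ell(q_{S,\ell})$ block by block. Blocks with $n'=1$ do not occur, since $S$ contains no prime power. Summands in split blocks are hyperbolic. If an inert block involves a vertex of $S$, then all its vertices lie in $S$, by the definition of the edges, and it contributes $1$. The block with $n'=2$ occurs exactly when $\ell\in\Pi_S$. It consists of the $A_2$-part and of parts indexed by $S$, so the latter contribute $\gamma_\ell(2u_\ell)^{-1}$. This proves \eqref{rec}.

Under the further hypotheses we have
$$\prod_{\ell\in\Pi_S}\gamma_\ell(2u_\ell)=\kappa\left(\frac{d_\theta/d_S}{d_S}\right),\qquad\kappa\in\{1,\sqrt{-1}\}.$$
Indeed, if $\Pi_S$ is empty or $m_\theta(2)\in\{0,2\}$, then $d_S=1$ and the forms $u_\ell$ in question are hyperbolic or zero. If $m_\theta(2)=1$, the product is the Gauss sum
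$d_S^{-1/2}\sum_{x\bmod d_S}\ee(d_\theta x^2/d_S^2)$, which has the stated value. By \eqref{rec}, $\kappa\,\ee(\delta_S/8)$ is real, so it equals $(-1)^{\lceil\delta_S/4\rceil}$.
\end{proof}

\begin{thm}\label{charp}
There is a principally polarized abelian variety over $k$ on which $G$ acts with character $\chi$, preserving the polarization, if and only if $(R)$ holds and $(L_\ell)$ holds for all $\ell\ne p$.
\end{thm}

\begin{proof}
Suppose $B$ is such an abelian variety. Proposition \ref{extend} gives $(L_\ell)$. Let $S$ be a constrained component of $\Gamma_\theta$. By Proposition \ref{realize}, $\epsilon_n=1$ for $n\in S$. So $(R)$ will follow from \eqref{rec2}, once we check the hypothesis on determinants. We may assume $\Pi_S\ne\emptyset$, so $m_\theta(2)\le2$.

We first show that the $A_2$-part $B_2$ of $B$, if non-zero, is supersingular. The algebra $\End^0_G(B_2)$ embeds in ${\mathrm M}_{m_\theta(2)}(\Q_\ell)$ after tensoring with $\Q_\ell$. So a suitable power of Frobenius is either rational, in which case we are done, or generates an imaginary quadratic field $K$. In the second case, $B_2$ is an $A_2\otimes K$-variety of multiplicity one. Since $\inv_pA_2=1/2$, Lemma \ref{HT} shows that its slopes are $1/2$. The same argument applies to $J_\theta$. By the Skolem--Noether theorem, $B_2\cong J_\theta^{m_\theta(2)}$ as $G$-varieties. Thus the $u_\ell$ all come from one positive definite rational form. By Proposition \ref{extend}i, its determinant is $d_\theta$ or $pd_\theta$ modulo squares. Since $p\equiv1\pmod\ell$ for $\ell\in\Pi_S$, the hypothesis holds.

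Conversely, assume the conditions. By Lemma \ref{atp}, it suffices to construct a unimodular polarized $G$-variety with character $\chi$. We begin by choosing a totally positive form $u_\theta$ over $E$ for each quaternionic $\theta$ with $m_\theta(n_0)>0$. We take $u_\theta=\langle1,\ldots,1,d_\theta\rangle$, except when $\Gamma_\theta$ is defined and $m_\theta(2)\ge2$.

In that case, start with $u_\ell=\langle1,\ldots,1,pd_\theta\rangle$ for all $\ell\ne p$. Suppose $S$ is closed but not constrained. Then for some $\ell\in\Pi_S$, the form $u_\ell$ has rank at least $3$, or has rank $2$ and $-\det u_\ell$ is not a square. So we are free to change its Hasse invariant while keeping its determinant. If the right side of \eqref{rec} is $-1$, we do so. The sets $\Pi_S$ are disjoint, so these choices do not interfere. Since $-pd_\theta$ is not a square in $\Q_p$, the Hasse invariant at $p$ can be chosen to satisfy the product formula. Hence there is a positive definite rational form $u_\theta$ with the chosen localizations (Proposition 7 in Chapter IV of \cite{Course}).

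By $(L_\ell)$ and Proposition \ref{extend}ii, the $u_\theta$ extend to a form with $\partial=0$ for every $\ell\ne p$. For every closed component $S$ we have $\prod_{n\in S}\epsilon_n=1$. This follows from $(R)$ and \eqref{rec2} if $S$ is constrained, and from \eqref{rec} and our choice of $u_\theta$ otherwise.

Two adjacent vertices of $\Gamma_\theta$ occur in a common block that is not split. By Lemma \ref{switch}, switching both of them there preserves $\partial$, and it changes both signs. If a vertex is a power of a prime $\ell$, then switching it alone at the place above $\ell$ preserves $\partial$. Using a spanning tree in each component, we can therefore arrange that $\epsilon_n=1$ at all vertices but one, chosen freely. In a closed component the last sign is then also $1$. In any other component, we choose the last vertex to be non-rigid or a prime power, and in the latter case we correct its sign. Now $\epsilon_n=1$ at every rigid vertex.

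By Proposition \ref{realize}, the resulting family is realizable for each non-real $\xi_n$ in $\chi$. For symplectic $\xi_n$, take $J_\theta^{m_\theta(n_0)}$, polarized by $u_\theta$. For orthogonal $\xi_n$, take any polarized variety of the required multiplicity. The product is unimodular.
\end{proof}

\section{Lifting to number fields}\label{lifting}

The next result lifts a given polarized abelian variety, rather than its isogeny class (compare \cite{Ph1}). The approximation argument in the proof is in the manner of Elkik \cite{Elkik}.

\begin{prop}\label{lift}
Suppose $(G,\tau,\chi)$ is an inertia datum, and $G$ acts with character $\chi$ on a polarized abelian variety $(B,\lambda)$ over $k$, where $p\nmid\deg(\lambda)$. Then $(G,\tau,\chi)$ is the datum of an abelian variety over a number field with a polarization of degree $\deg(\lambda)$.
\end{prop}

\begin{proof}
Recall that $G$ is a Galois group over $k((T))$. Indeed, let $k((T'))$ be the tame extension with group $C$. Its Artin--Schreier group $\bigoplus_{j>0,\,p\nmid j}kT'^{-j}$ contains every simple $\F_p[C]$-module infinitely often. So the quotient of $G$ by the Frattini subgroup of $P$ is a Galois group. Since the $p$-cohomological dimension is at most one, this surjection lifts to $G$, and any lift is surjective.

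By the theory of the field of norms \cite{Wint}, $K_\infty=W[1/p](\mu_{p^\infty})$ has the same absolute Galois group as $k((T))$. So it has a $G$-extension. By Proposition 9 of \cite{Tatep}, the traces of the integers of this extension include the maximal ideal of $K_\infty$. Descending to a finite level, we obtain a $G$-extension $L$ of some $K=W[1/p](\mu_{p^j})$, and $\alpha\in\O_L$ whose trace $\beta$ satisfies $2\,\mathrm{ord}(\beta)<\mathrm{ord}(p)$.

Since $p\nmid\deg(\lambda)$, the deformation ring of $(B,\lambda)$ is a power series ring over $W$, in $r$ variables, say. The group $G$ acts on this ring and on $\O_L$. It therefore acts on the set ${\mathfrak m}_L^r$ of deformations over $\O_L$ by $g*x=f_g(gx)$, where $f_g$ is an $r$-tuple of power series over $W$ with $f_g(0)\equiv0\pmod p$. We look for a fixed point.

Suppose $y_g=g*x-x$ is divisible by $b$ for all $g$, where $\mathrm{ord}(b)>2\,\mathrm{ord}(\beta)$. This holds for $x=0$ and $b=p$. Let $D_g$ be the derivative of $f_g$ at $gx$. Then $y_{gh}\equiv y_g+D_g\,g(y_h)\pmod{b^2}$. Put $y=\beta^{-1}\sum_hh(\alpha)y_h$. Then $D_g\,g(y)\equiv y-y_g\pmod{b^2/\beta}$, and so
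$$g*(x+y)\equiv x+y\pmod{(b/\beta)^2}.$$
Replacing $(x,b)$ by $(x+y,(b/\beta)^2)$ doubles $\mathrm{ord}(b)-2\,\mathrm{ord}(\beta)$. The iteration therefore converges to a fixed point. This is a polarized abelian scheme over $\O_L$ with a semilinear action of $G$ that lifts the action on $B$. Its generic fiber descends to a polarized abelian variety $X_1$ over $K$.

Next, let $\Lambda$ be a $\Z[G]$-lattice with character $\tau$, with a positive definite invariant integral form $\langle\ ,\ \rangle$. Let $\pi$ be a uniformizer of $K$. The quotient of $\Hom(\Lambda,{\mathbf G}_m)$ by the periods $\pi^{\langle x,\cdot\rangle}$, $x\in\Lambda$, is a principally polarized abelian variety over $K$ (Chapter III of \cite{FC}), and $G$ acts on it. Let $X_2$ be its twist by $L/K$. Then $X=X_1\times X_2$ is semistable over $L$, and $G$ acts on the two parts of its reduction with characters $\tau$ and $\chi$. As $\tau+\chi$ is faithful, the datum of $X$ is $(G,\tau,\chi)$.

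Finally, let $K'$ and $L'$ be the fields of algebraic numbers in $K$ and $L$. Their valuation rings are henselian, with completions $\O_K$ and $\O_L$, and $\Gal(L'/K')=G$. Choose a finitely generated $\O_{K'}$-algebra $R\subset\O_K$ such that $X$ and its polarization are defined over $R[1/p]$, and its semiabelian model, with the semilinear $G$-action, is defined compatibly over $R\otimes_{\O_{K'}}\O_{L'}$. By Greenberg's approximation theorem \cite{Greenberg}, there is an $\O_{K'}$-homomorphism $R\to\O_{K'}$ that agrees with the inclusion modulo the maximal ideal. Specializing gives a polarized abelian variety over $K'$ with the same semistable reduction and the same action of $G$ on it. It is defined over a number field $F$ with $\Q(\mu_{p^j})\subseteq F\subset K'$. Since $K'/F$ is unramified at the chosen place, the datum is unchanged.
\end{proof}

\section{Restrictions on $G_{v,X}$}\label{main}

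\begin{thm}\label{integral}
Suppose $X$ is an abelian variety over a field with a discrete valuation $v$ of residue characteristic $p$, and $\ell\ne p$. The following are equivalent:
\begin{enumerate}
\item[(a)] the datum of $(X,v)$ satisfies $(L_\ell)$;
\item[(b)] some $G_{v,X}$-stable lattice in $W_\ell$ has a perfect invariant alternating pairing; that is, \eqref{inj} is conjugate under $\GL(W_\ell)$ to an injection
$$G_{v,X}\hookrightarrow\GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Z_\ell);$$
\item[(c)] the datum of $(X,v)$ is also the datum of an abelian variety over a number field with a polarization of degree prime to $\ell$.
\end{enumerate}
These conditions hold if $X$ has a polarization of degree prime to $\ell$. They also hold if $2(a-a_v)<\varphi(2p\ell)$.
\end{thm}

\begin{proof}
The multiplicity of the trivial character plays no role in $(L_\ell)$. So Proposition \ref{extend}iii, applied to $W_\ell$, shows that (a) and (b) are equivalent.

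A polarization of $X$ of degree prime to $\ell$ induces a perfect invariant alternating pairing on $T_\ell({\mathbf B}_w)$ (Propositions 2.4 and 3.5 of \cite{SZ1}). Proposition \ref{extend}iii, now applied to $V_\ell({\mathbf B}_w)$, gives $(L_\ell)$. In particular, (c) implies (a).

Assume (a), and choose a form with $\partial=0$ on the $\Q_\ell[G]$-module with character $\chi$. Let $B$ be a product of varieties from Corollary \ref{exist} with total character $\chi$, and give it a product polarization. The orthogonal characters contribute nothing to $\partial$. On the other parts the chosen form can be diagonalized. By weak approximation, we can match it by multiplying the polarization of each factor by a totally positive element of $K_n^+$. Lemma \ref{atp} and Proposition \ref{lift} then give (c).

If $(L_\ell)$ fails, then $m_\theta(n_0\ell^i)>0$ for some quaternionic $\theta$ and some $i\ge1$. Hence $2(a-a_v)\ge N[E:\Q]\varphi(n_0\ell)$. Here $N[E:\Q]=\theta(1)[\Q(\theta):\Q]$, which is at least $p-1$ for odd $p$, and at least $2$ for $p=2$. In both cases $2(a-a_v)\ge\varphi(2p\ell)$.
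\end{proof}

\begin{thm}\label{converse}
For an inertia datum $(G,\tau,\chi)$, the following are equivalent:
\begin{enumerate}
\item[(a)] it is the datum of a principally polarized abelian variety over a field with a discrete valuation of residue characteristic $p$;
\item[(b)] it is the datum of a principally polarized abelian variety over a number field, at a place above $p$;
\item[(c)] it satisfies $(R)$, and it satisfies $(L_\ell)$ for all $\ell\ne p$.
\end{enumerate}
\end{thm}

\begin{proof}
A principal polarization of $X$ canonically induces one on ${\mathbf B}_w$ (\S2 of Chapter II of \cite{FC}), and this is invariant under $G_{v,X}$. Spread ${\mathbf B}_w$ out over a finitely generated $k$-algebra, with its polarization and group action, and specialize at a $k$-point. Theorem \ref{charp} then shows that (a) implies (c). By Theorem \ref{charp} and Proposition \ref{lift}, (c) implies (b). Clearly (b) implies (a).
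\end{proof}

\section{Applications}\label{applic}

By Corollary \ref{exist}, Lemma \ref{atp}, and Proposition \ref{lift}, every inertia datum comes from some abelian variety over a number field. At the level of groups this is Philip's theorem. We now use it to give examples.

For odd $p$ and $p\nmid c$, let $G(p,c)=\F_p\rtimes C$, where $C$ is cyclic of order $c(p-1)$ and acts through a surjection onto $\F_p^\times$. There is only one $\theta\ne1$. It has $E=\Q$, $N=p-1$, and $\#C_\theta=c$. In the examples, $\tau=0$, and the multiplicities not mentioned are zero.

\begin{cor}\label{sharp}
For all primes $p\ne\ell$, there is an abelian variety $X$ of dimension $\varphi(2p\ell)/2$ over a number field $F$, with potentially good reduction at a place above $p$, for which Theorem \ref{integral}b fails. Every polarization over $F$ of an abelian variety $F$-isogenous to $X$ has degree divisible by $\ell$.
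\end{cor}

\begin{proof}
For odd $p$, take $G=G(p,2\ell)$ and $m_\theta(2\ell)=1$. For $p=2$, take $G=Q_8\times\Z/\ell\Z$, with $Q_8$ the quaternion group, $\theta(1)=2$, and $m_\theta(\ell)=1$. Then $\chi$ is faithful, $\chi(1)=\varphi(2p\ell)$, and $(L_\ell)$ fails. The datum is an isogeny invariant.
\end{proof}

For odd $\ell$ not dividing $p-1$, these groups already appear in \cite{SZ2}.

\begin{cor}\label{fermat}
The conditions $(L_\ell)$, $\ell\ne p$, characterize the data of principally polarized abelian varieties in residue characteristic $p$ if and only if $p$ is $2$ or a Fermat prime.
\end{cor}

\begin{proof}
If $p-1$ is a power of $2$, there are no closed components, and $(R)$ is empty. Otherwise let $\ell$ be an odd prime dividing $p-1$. Choose a prime $r\nmid p(p-1)$ with $\left(\frac r\ell\right)\ne(-1)^{\lceil(\ell-1)/4\rceil}$. Take $G=G(p,2\ell r)$ and $m_\theta(2)=m_\theta(2\ell)=m_\theta(2r)=1$. All the local conditions hold, since $m_\theta(2)>0$. The component $S=\{2\ell\}$ is constrained, with $d_\theta=\ell r$, $d_S=\ell$, and $\delta_S=\ell-1$. So $(R)$ fails.
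\end{proof}

\begin{rem}
A small example is $G=G(7,6)$ with $m_\theta(2)=m_\theta(6)=1$. This is the datum of an abelian variety of dimension $9$. Its injection \eqref{inj} can be made integral at every $\ell\ne7$. However, $(R)$ fails for $S=\{6\}$, so no principally polarized abelian variety has this datum.
\end{rem}

\begin{cor}
For every $(X,v)$, the datum of $(X\times X,v)$ is the datum of a principally polarized abelian variety over a number field.
\end{cor}

\begin{proof}
All multiplicities are even. So each $(L_\ell)$ holds, and there are no rigid vertices.
\end{proof}

\end{document}
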